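\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\dist}{\operatorname{dist}}

\title[Bubbling solutions for critical $p$-Laplace equations]
{Bubbling Solutions for Critical $p$-Laplace Equations of Brezis--Nirenberg Type with Nonlinear Exterior Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct positive solutions with one or several bubbles for the Dirichlet problems $-\Delta_pu=u^{p^*-1}+\e u^{q-1}$ and $-\Delta_pu=u^{p^*-1-\e}$ in a smooth bounded domain of $\R^N$, for every $1<p<N$ and without symmetry. Every critical point of the $p$-harmonic Robin function that satisfies a local degree condition is the concentration point of a family of solutions as $\e\to0$. Conversely, one-bubble solutions can concentrate only at interior critical points of this function, and we find their exact blow-up rate. Several bubbles are governed by a nonlinear Kirchhoff--Routh function. This extends to $p\ne2$ the theorems of Han and Rey and the existence theorems of Bahri--Li--Rey and Musso--Pistoia.

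\par\smallskip
For $p\neq2$ the bubble tails do not superpose and the linearized operator is not uniformly elliptic. Following an idea of Guo and Zhang for sublinearly coupled systems, we determine the exterior interaction by a nonlinear minimization. Near the bubbles, a Leray--Schauder degree replaces the linear theory, and local Pohozaev identities give the reduced equations.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and main contributions}

This paper concerns the quasilinear problem
\begin{equation}\label{eq0}
-\Delta_pu=f_\e(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u\in W_0^{1,p}(\Omega),
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $1<p<N$, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and $\e>0$ is small. With $p^*=Np/(N-p)$ and $p'=p/(p-1)$, the nonlinearity is one of
\begin{align}
f_\e(u)&=u^{p^*-1}+\e u^{q-1},\qquad p\le q<p^*,\quad q>p^*-p',\tag{I}\\
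f_\e(u)&=u^{p^*-1-\e}.\tag{II}
\end{align}
The Brezis--Nirenberg exponent $q=p$ is admissible in (I) exactly when $N>p^2$.

For $p=2$ the limit $\e\to0$ is well understood. After the existence theorem of Brezis and Nirenberg \cite{BN}, Han \cite{Han} and Rey \cite{Rey89} proved the conjecture of Brezis and Peletier \cite{BP}: one-bubble solutions concentrate at a critical point of the Robin function, at a rate fixed by its value there. In the opposite direction, Rey \cite{Rey90} obtained solutions at nondegenerate critical points. Solutions with several bubbles were found by Bahri, Li and Rey \cite{BLR} for (II) and by Musso and Pistoia \cite{MP} for (I).

For $p\ne2$, existence in case (I) goes back to Guedda and V\'eron \cite{GV} and Garc\'ia Azorero and Peral \cite{GP91}; see \cite{AD} for multiplicity. In case (II), radial asymptotics were studied in \cite{KP}, and concentration of minimizers in \cite{GP92}. Angeloni and Esposito \cite{AE} used a quasilinear Green function and blow-up analysis to study the existence threshold in low dimensions. Much of the machinery of the semilinear theory is also available. This includes global compactness \cite{MW}, with recent progress on sign-changing sequences in \cite{Mer}, the classification of bubbles \cite{DMMS,Vet,Sci}, and their nondegeneracy, which Pistoia and Vaira \cite{PV} proved with bubbling constructions in view. To the best of our knowledge, the constructions themselves and the Han--Rey law have remained open for $p\neq2$ in general domains. We establish both for all $1<p<N$.

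There are two obstructions. First, at a fixed distance from a concentration point, the effects of the boundary and of the other bubbles are as large as the bubble tail itself. Since $\Delta_p$ is nonlinear, a sum of projected bubbles is wrong there at leading order. Second, the linearized operator carries the weight $|\nabla u|^{p-2}$, which vanishes or blows up at each critical point of $u$. Its energy norm is not equivalent to that of $W^{1,p}_0$, so nondegeneracy does not directly yield the usual contraction argument.

Our starting point is the work of Guo and Zhang \cite{GZ} on a critical Schr\"odinger system whose coupling cannot be linearized; see \cite{GGZ,CMP} for later results on such systems. Their idea is to leave the exterior problem nonlinear and solve it by minimization. They then impose compactly supported moment conditions in the cores and locate the bubbles by local Pohozaev identities and Brouwer degree. We adopt this scheme. In \cite{GZ}, dead cores reduce the inner problem to a scalar semilinear one with a standard linear theory. Solutions of \eqref{eq0} have no dead cores, and two further steps are needed.

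The first is to retain the value of the exterior minimum. We prove that its finite part is a $C^1$ function of the charges and poles, and that its derivatives are the Pohozaev fluxes. The second is to avoid linearization in the cores as well. We show only that the projected problem has degree one and that \emph{all} its solutions obey the same expansion. Neither uniqueness of the correction nor nondegeneracy of the bubble is used.

Some other ingredients have precedents. The finite part is a renormalized energy in the sense of \cite{BBH}. Pohozaev identities were used as reduced equations in \cite{PWY}. Subcritical peak solutions were built without nondegeneracy in \cite{Dan,BT}. Our degree computation is a version of Amann's theorem on local minima \cite{Am}, and the passage from weak Lebesgue bounds to sharp decay follows \cite{Vet}.

\subsection{Notation and main results}

Functions in $W_0^{1,p}$ are extended by zero, and $\|u\|=\|\nabla u\|_{L^p(\R^N)}$. In case (II) we put $q=p^*$. Set
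\[
m=\frac{N-p}{p},\qquad \nu=\frac{N-p}{p-1},\qquad \kappa=N-mq\in[0,\nu),\qquad s_\e=\e^{\frac1{\nu-\kappa}},\qquad\omega=|\mathbb S^{N-1}|.
\]
The bubbles
\[
U_{\lambda,\xi}(x)=\lambda^{-m}U\Big(\frac{x-\xi}{\lambda}\Big),\qquad U(y)=C_*(1+|y|^{p'})^{-m},\qquad C_*=(N\nu^{p-1})^{m/p},
\]
solve $-\Delta_pU=U^{p^*-1}$ in $\R^N$. We write
\[
\Sigma=\|U\|^p=\int_{\R^N}U^{p^*},\qquad A_1=\int_{\R^N}U^{p^*-1}=\omega(\nu C_*)^{p-1},
\]
and we put $A_2=\frac\kappa q\int_{\R^N}U^q$ in case (I) and $A_2=m\Sigma/p^*$ in case (II).

Let $\xi_1,\dots,\xi_k\in\Omega$ be distinct, let $Q\in(0,\infty)^k$, and set
\[
\Gamma_i(x)=|x-\xi_i|^{-\nu},\qquad a_i=\nu^{-1}(Q_i/\omega)^{\frac1{p-1}}.
\]
By Proposition~\ref{prop:G}, the problem $-\Delta_pG=\sum_iQ_i\delta_{\xi_i}$ in $\Omega$, $G=0$ on $\partial\Omega$, has a unique solution $G_{Q,\xi}$ with
\[
G_{Q,\xi}=a_i\Gamma_i-H_i(Q,\xi)+o(1)\qquad\text{as }x\to\xi_i
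\]
for some numbers $H_i(Q,\xi)$. For $k=1$, homogeneity gives $H_1=a_1\varphi_\Omega(\xi_1)$. The function $\varphi_\Omega$ is the \emph{$p$-harmonic Robin function} (see \cite{Fl}). It is positive by comparison with $\Gamma_1-(\operatorname{diam}\Omega)^{-\nu}$. We define
\[
\mathcal W(Q,\xi)=\frac1{p'}\sum_{i=1}^kQ_iH_i(Q,\xi).
\]
Let $\mathcal O_k$ be the set of $\bt=(\lambda_1,\xi_1,\dots,\lambda_k,\xi_k)\in((0,\infty)\times\Omega)^k$ with distinct $\xi_i$. The reduced energy is
\begin{equation}\label{Psi}
\Psi_k(\bt)=\mathcal W(Q(\lambda),\xi)-A_2\sum_{i=1}^k\int_1^{\lambda_i}t^{\kappa-1}dt,\qquad Q_i(\lambda)=A_1\lambda_i^m.
\end{equation}
Proposition~\ref{prop:W} shows that $\varphi_\Omega$ and $\Psi_k$ are of class $C^1$. Finally, put
\[
\lambda_*(\xi)=\Big(\frac{A_2}{mA_1C_*\varphi_\Omega(\xi)}\Big)^{\frac1{\nu-\kappa}}.
\]
We use the same stability hypothesis as \cite{GZ}.

\begin{Def}
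A critical point $\bar\xi$ of $\varphi_\Omega$ satisfies the \emph{local degree condition} if it has arbitrarily small open neighborhoods $D$ for which $\deg(\nabla\varphi_\Omega,D,0)$ is defined and nonzero.
\end{Def}

In all the statements below, $1<p<N$ and $f_\e$ is given by (I) or (II).

\begin{Thm}\label{thm:one}
Let $\bar\xi$ be a critical point of $\varphi_\Omega$ satisfying the local degree condition. For all small $\e>0$, problem \eqref{eq0} has a solution $u_\e$ such that, as $\e\to0$,
\begin{equation}\label{one}
\|u_\e-U_{s_\e\lambda_\e,\xi_\e}\|\to0,\qquad(\lambda_\e,\xi_\e)\to(\lambda_*(\bar\xi),\bar\xi).
\end{equation}
\end{Thm}

This is deduced from the following result, which allows any number of bubbles.

\begin{Thm}\label{thm:multi}
Let $k\ge1$ and let $\mathcal D\Subset\mathcal O_k$ be open, with $\nabla\Psi_k\ne0$ on $\partial\mathcal D$ and $\deg(\nabla\Psi_k,\mathcal D,0)\ne0$. For all small $\e>0$ there are $\bt_\e\in\mathcal D$ and a solution $u_\e$ of \eqref{eq0} such that $\nabla\Psi_k(\bt_\e)\to0$ and
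\begin{equation}\label{multi}
\Big\|u_\e-\sum_{i=1}^kU_{s_\e\lambda_{i,\e},\xi_{i,\e}}\Big\|\to0.
\end{equation}
\end{Thm}

Our third theorem shows that criticality is also necessary.

\begin{Thm}\label{thm:conv}
Let $u_\e$ solve \eqref{eq0} along a sequence $\e\to0$.
\begin{enumerate}
\item[(a)] If \eqref{multi} holds and $\bt_\e\to\bt\in\mathcal O_k$, then $\nabla\Psi_k(\bt)=0$. Moreover, $u_\e\le C\sum_iU_{s_\e\lambda_{i,\e},\xi_{i,\e}}$, and $s_\e^{-\nu/p}u_\e\to G_{Q(\lambda),\xi}$ in $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_k\})$.
\item[(b)] If $\|u_\e\|^p\to\Sigma$, then along a subsequence \eqref{one} holds for some critical point $\bar\xi\in\Omega$ of $\varphi_\Omega$, and
\[
s_\e^m\|u_\e\|_{L^\infty(\Omega)}\to C_*\lambda_*(\bar\xi)^{-m}.
\]
\end{enumerate}
\end{Thm}

The hypothesis of Theorem~\ref{thm:multi} can be met for every $k$, for instance in balls joined by thin tubes.

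\begin{Cor}\label{cor}
Let $\Omega^0$ be a union of $L\ge2$ balls with disjoint closures. Let $\Omega^j\supset\Omega^0$ be smooth bounded contractible domains with $|\Omega^j\setminus\Omega^0|\to0$. For $j$ large and $\e<\e_0(j)$, problem \eqref{eq0} in $\Omega^j$ has at least $2^L$ solutions. For each nonempty family of the balls, one of these solutions has exactly one bubble in each ball of the family and no other bubble.
\end{Cor}

\begin{Rem}\rm
For $p=2$, $\mathcal W$ is a quadratic form in $Q$ whose matrix consists of Robin and Green functions, and $\Psi_k$ is the reduced energy of \cite{BLR,MP}. For $p\ne2$ the definition of $H_i$ involves all the poles at once. Part (b) of Theorem~\ref{thm:conv} makes no assumption on the rate or on the distance to the boundary. Part (a) does assume comparable scales and separated interior centers. We do not classify arbitrary bounded sequences of solutions.
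\end{Rem}

\subsection{Structure of the paper}
Section~\ref{sec:2} introduces the rescaling and the moment functions, and lists the known results that we use. The exterior problem is treated in Section~\ref{sec:3}, and the degree of the projected problem is computed in Section~\ref{sec:4}. In Section~\ref{sec:5} we expand the multipliers and prove the main results. Two auxiliary estimates are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:2}

\subsection{Scales and moment functions}
We shall use the relations
\[
m(p^*-p)=p,\quad \nu=p'm,\quad(\nu+1)(p-1)=N-1,\quad\nu(p^*-1)=N+p',\quad\nu q>N.
\]
The last one holds because $\nu q=mq+\nu q/p\ge N-\kappa+\nu$.

For $s>0$, the substitution $v(y)=s^mu(sy)$ turns \eqref{eq0} into $-\Delta_pv=h(v)$ in $\Omega_s=s^{-1}\Omega$, where
\[
h(t)=t_+^{p^*-1}+\e s^\kappa t_+^{q-1}\ \text{ in case (I)},\qquad h(t)=s^{m\e}t_+^{p^*-1-\e}\ \text{ in case (II)}.
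\]
We omit the indices of sequences. Limits involving $\e$ are taken in the regime
\begin{equation}\label{regime}
\e\to0,\qquad s\to0,\qquad\text{and }s^\e\to1\text{ in case (II)},
\end{equation}
which contains the choice $s=s_\e$. Then $h(t)\to t_+^{p^*-1}$ locally uniformly. The inequalities of Young and Poincar\'e give
\begin{equation}\label{hbound}
0\le h(t)\le(1+\e)t_+^{p^*-1}+C\e s^pt_+^{p-1},\qquad s^p\int|v|^p\le C\|v\|^p\quad\text{for }v\in W^{1,p}_0(\Omega_s).
\end{equation}
For $t\geq0$, the primitive $\widehat h(t)=\int_0^th$ satisfies
\begin{equation}\label{defect}
N\widehat h(t)-mth(t)=\e s^\kappa b_\e(t),\qquad
b_\e(t)=\begin{cases}\frac\kappa q\,t^q&\text{in case (I)},\\[1mm] \frac{ms^{m\e}}{p^*-\e}\,t^{p^*-\e}&\text{in case (II)}.\end{cases}
\end{equation}

Let $Z_0w=mw+y\cdot\nabla w$ and $Z_lw=\partial_lw$ for $1\le l\le N$. The functions $U,Z_0U,\dots,Z_NU$ are smooth and linearly independent on $\{\frac12<|y|<1\}$. Hence there are smooth $\psi_0,\dots,\psi_N$, compactly supported in this annulus, with
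\[
\int\psi_jU=0,\qquad\int\psi_jZ_lU=\delta_{jl}.
\]
Choose $\zeta_l\in C_c^\infty(\R^N)$ equal to $Z_lU$ on the annulus. Given scales $\lambda_i$ and centers $y_i$, put
\[
U_i=U_{\lambda_i,y_i},\qquad\psi_{ij}(y)=\lambda_i^{m-N}\psi_j\Big(\frac{y-y_i}{\lambda_i}\Big),\qquad\zeta_{ij}(y)=\lambda_i^{-m}\zeta_j\Big(\frac{y-y_i}{\lambda_i}\Big),
\]
and $Z_{i0}w=mw+(y-y_i)\cdot\nabla w$, $Z_{il}w=\lambda_i\partial_lw$. By scaling,
\begin{equation}\label{dual}
\int\psi_{ij}U_i=0,\qquad\int\psi_{ij}\zeta_{il}=\int\psi_{ij}Z_{il}U_i=\delta_{jl},\qquad\Big|\int\psi_{ij}Z_{il}w\Big|\le C\|w\|.
\end{equation}
We also fix a smooth radial cut-off $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$.

\begin{Lem}\label{lem:mom}
There is $\eta_0\in(0,\|U\|)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\|w-U\|\le\eta_0$, the matrix $(\int\psi_jZ_lw)_{j,l}$ is invertible.
\item[(b)] The triples $(\alpha,\mu,x_0)\in(0,\infty)^2\times\R^N$ with $\|\alpha U_{\mu,x_0}-U\|\le\eta_0$ form a compact set. If such a triple satisfies $\int\psi_jU_{\mu,x_0}=0$ for all $j$, then $(\mu,x_0)=(1,0)$.
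\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) follows from \eqref{dual}. We have $U_{\mu,x_0}\rightharpoonup0$ when $(\mu,x_0)$ leaves every compact set, so the sets in (b) shrink to $(1,1,0)$ as $\eta_0\to0$. The map $(\mu,x_0)\mapsto(\int\psi_jU_{\mu,x_0})_j$ vanishes at $(1,0)$ and has differential $-\mathrm{Id}$ there. It is therefore injective near that point.
\end{proof}

\subsection{Known results and flux identities}
Besides the weak comparison principle, we use the following facts.

\smallskip\noindent
(F1) \cite{Tal,Lions} If $w\in D^{1,p}(\R^N)$ and $\int|w|^{p^*}=\sigma\Sigma$, then $\|w\|^p\ge\sigma^{p/p^*}\Sigma$. If $\|w_n\|^p\to\Sigma$ and $\liminf\int(w_n)_+^{p^*}\ge\Sigma$, then $\|w_n-U_{\mu_n,x_n}\|\to0$ for suitable $\mu_n,x_n$.

\smallskip\noindent
(F2) \cite{DMMS,Vet,Sci} Every nonnegative solution $w\in D^{1,p}(\R^N)\setminus\{0\}$ of $-\Delta_pw=w^{p^*-1}$ is a bubble.

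\smallskip\noindent
(F3) \cite{Ser,DiB,Lie} Local bounds for $w$ in $L^p$ and for $\Delta_pw$ in $L^\infty$ give local $C^{1,\alpha}$ bounds, up to any smooth part of the boundary on which $w=0$. Solutions of \eqref{eq0} are bounded \cite{GV}. Nonnegative $p$-superharmonic functions of class $C^1$ satisfy the strong maximum principle and Hopf's lemma \cite{Vaz}.

\smallskip\noindent
(F4) \cite{KV} If $w$ is $p$-harmonic in a punctured neighborhood of $0$ and $|w|\le C|x|^{-\nu}$, then $w-a|x|^{-\nu}$ is bounded near $0$ for some $a\in\R$.

\smallskip\noindent
(F5) \cite{DMS} Let $T(w)=|\nabla w|^{p-2}\nabla w\otimes\nabla w-\frac1p|\nabla w|^p\,\mathrm{Id}$. If $w\in C^1$ and $\Delta_pw$ is continuous, then $\operatorname{div}T(w)=\Delta_pw\,\nabla w$ in distributions.

\smallskip
For a ball $B=B_R(x_0)$ with outer normal $n$, define the fluxes
\begin{gather*}
\mathcal Q(w)=-\int_{\partial B}|\nabla w|^{p-2}\partial_nw,\qquad\mathcal T(w)=\int_{\partial B}T(w)n,\\
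\mathcal P(w)=\int_{\partial B}\big(R\,n\cdot T(w)n+mw|\nabla w|^{p-2}\partial_nw\big).
\end{gather*}
Since $\operatorname{tr}T(w)=-m|\nabla w|^p$, (F5) yields
\begin{equation}\label{poh}
\begin{gathered}
\mathcal Q(w)=-\int_B\Delta_pw,\qquad\mathcal T(w)=\int_B\Delta_pw\,\nabla w,\\
\mathcal P(w)=\int_B\Delta_pw\,\big(mw+(x-x_0)\cdot\nabla w\big).
\end{gathered}
\end{equation}
Likewise, the fluxes are independent of $R$ in an annulus where $w$ is $p$-harmonic. A subscript $i$ indicates a sphere around the $i$th center. If $w(x)=R^\nu v(y_0+Rx)$, then on corresponding spheres
\begin{equation}\label{scale}
\mathcal Q(w)=\mathcal Q(v),\qquad\mathcal P(w)=R^\nu\mathcal P(v),\qquad\mathcal T(w)=R^{\nu+1}\mathcal T(v),
\end{equation}
and $\Delta_pw(x)=R^N(\Delta_pv)(y_0+Rx)$.

\section{The nonlinear exterior problem and its energy}\label{sec:3}

\subsection{Variational construction}
The exterior problem asks for $G\in C^1(\overline\Omega\setminus\{\xi_1,\dots,\xi_k\})$ such that, for some $C$,
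\begin{equation}\label{ext}
\begin{gathered}
\Delta_pG=0\ \text{ in }\Omega\setminus\{\xi_1,\dots,\xi_k\},\qquad G=0\ \text{ on }\partial\Omega,\\
0\le G\le C\sum_i\Gamma_i,\qquad\mathcal Q_i(G)=Q_i\quad(i=1,\dots,k).
\end{gathered}
\end{equation}
For small $r>0$, let $X_r$ be the space of all $w\in W_0^{1,p}(\Omega)$ that take a constant value $w[i]$ on each $B_r(\xi_i)$. Set
\[
e_r(Q,\xi)=\min_{w\in X_r}\Big\{\frac1p\|w\|^p-\sum_iQ_iw[i]\Big\}.
\]
By coercivity and strict convexity there is a unique minimizer $G_r$. It is nonnegative, since $|G_r|$ is also a minimizer, and
\begin{equation}\label{EL}
\int|\nabla G_r|^{p-2}\nabla G_r\cdot\nabla w=\sum_iQ_iw[i]\qquad\text{for }w\in X_r.
\end{equation}
Singular solutions of this kind go back to \cite{KV}. We give a proof because the approximation by $G_r$ is needed afterwards.

\begin{Prop}\label{prop:G}
Problem \eqref{ext} has a unique solution $G=G_{Q,\xi}$. The constant $C$ can be chosen to depend only on $N$, $p$ and an upper bound for $\sum_iQ_i$. There are numbers $H_i$ such that
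\begin{equation}\label{expG}
G=a_i\Gamma_i-H_i+o(1),\qquad\nabla(G-a_i\Gamma_i)=o(|x-\xi_i|^{-1})\qquad\text{as }x\to\xi_i,
\end{equation}
and $\mathcal P_i(G)=mQ_iH_i$. As $r\to0$, locally uniformly in $(Q,\xi)$,
\begin{equation}\label{convr}
\mathcal T_i(G_r)\to\mathcal T_i(G),\qquad a_ir^{-\nu}-G_r[i]\to H_i.
\end{equation}
\end{Prop}
\begin{proof}
\emph{Uniqueness.} Let $G$ solve \eqref{ext}. By (F4), $\vartheta=G-a\Gamma_i$ is bounded near $\xi_i$ for some $a\geq0$. By (F3), the functions $\rho^\nu G(\xi_i+\rho x)$ are bounded in $C^{1,\alpha}$ on $\{\frac14\le|x|\le4\}$ and tend to $a|x|^{-\nu}$ in $C^1$ as $\rho\to0$. Thus $Q_i=\omega(\nu a)^{p-1}$, that is, $a=a_i$. If $\widetilde G$ is another solution and $\delta>0$, then $(1+\delta)G\ge\widetilde G$ near the poles, and hence everywhere by comparison. So $G\geq\widetilde G$, and by symmetry $G=\widetilde G$.

\emph{Expansion.} The gradient of $a_i|x|^{-\nu}$ does not vanish on the above annulus. Subtracting the two equations, we see that for small $\rho$ the function $\vartheta(\xi_i+\rho\,\cdot)$ solves there a linear equation in divergence form. Its coefficients are elliptic and H\"older continuous, uniformly in $\rho$.

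Let $-H_i=\liminf_{x\to\xi_i}\vartheta$ and $\delta>0$. The function $\vartheta+H_i+\delta$ is positive near $\xi_i$, and its minimum is at most $2\delta$ on a sequence of spheres shrinking to $\xi_i$. By Harnack's inequality it is at most $C\delta$ on these spheres, and by comparison also between them. Hence $\vartheta\to-H_i$, and Schauder estimates give the second part of \eqref{expG}.

On $\partial B_\rho(\xi_i)$ we have $|\nabla G|^{p-1}=O(\rho^{1-N})$ and $T(G)-T(a_i\Gamma_i)=o(\rho^{-N})$. Since $\mathcal Q_i(G)$ equals $Q_i$ exactly,
\[
\mathcal P_i(G)=\frac\omega{p'}(\nu a_i)^p\rho^{-\nu}-m(a_i\rho^{-\nu}-H_i)Q_i+o(1)=mQ_iH_i+o(1).
\]
The left-hand side is independent of $\rho$, so $\mathcal P_i(G)=mQ_iH_i$.

\emph{Existence and convergence.} Testing \eqref{EL} with $\min\{G_r,t\}$ shows that Lemma~\ref{lem:weak} applies with $\mathsf M=\sum_iQ_i$. The zero extension of $G_r$ is $p$-subharmonic outside the balls $B_r(\xi_i)$. Lemmas~\ref{lem:weak} and~\ref{lem:loc} therefore give $G_r\le C\sum_i\Gamma_i$ at distance at least $2r$ from the poles. Also $\mathcal Q_i(G_r)=Q_i$ by \eqref{EL}.

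Let $r\to0$ along a sequence on which the parameters also vary and converge to $(Q,\xi)$. By (F3) and uniqueness, $G_r$ converges, locally in $C^1$ away from the poles, to a solution $G$ of \eqref{ext}. This proves existence and the first limit in \eqref{convr}.

Fix a small $\rho$ and take $r<\rho$. The function $a_i\min\{\Gamma_i,r^{-\nu}\}$ satisfies \eqref{EL} for test functions in $X_r$ that vanish outside $B=B_\rho(\xi_i)$. Put $\vartheta_r=G_r-a_i\min\{\Gamma_i,r^{-\nu}\}$. Subtract the two identities and test with $(\vartheta_r-\max_{\partial B}\vartheta_r)_+\mathbf 1_B$ and with $(\min_{\partial B}\vartheta_r-\vartheta_r)_+\mathbf 1_B$, both of which lie in $X_r$. Strict monotonicity gives
\[
\min_{\partial B}\vartheta_r\le G_r[i]-a_ir^{-\nu}\le\max_{\partial B}\vartheta_r.
\]
Passing to the limit along the sequence and then letting $\rho\to0$, we obtain the second limit in \eqref{convr}.
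\end{proof}

\subsection{Derivatives of the renormalized energy}

\begin{Prop}\label{prop:W}
The function $\mathcal W$ is of class $C^1$, with $\partial_{Q_i}\mathcal W=H_i$ and $\nabla_{\xi_i}\mathcal W=\mathcal T_i(G_{Q,\xi})$. Consequently, for $G=G_{Q(\lambda),\xi}$,
\begin{equation}\label{gradPsi}
\lambda_i\partial_{\lambda_i}\Psi_k=\mathcal P_i(G)-A_2\lambda_i^\kappa,\qquad\nabla_{\xi_i}\Psi_k=\mathcal T_i(G).
\end{equation}
\end{Prop}
\begin{proof}
Fix $\xi$, a small $\rho$, and $r<\rho$, and put $\chi_i=\chi((\cdot-\xi_i)/\rho)$. For $\xi'$ near $\xi$, the diffeomorphism $x\mapsto x+\sum_i(\xi_i'-\xi_i)\chi_i(x)$ pulls the problem defining $e_r(Q,\xi')$ back to the fixed space $X_r$. The resulting functional is jointly $C^1$ in the function and the parameters. Its minimizer is unique, and by uniform convexity it depends continuously on the parameters. Hence $e_r$ is $C^1$, and its derivatives are obtained by differentiating with the minimizer held fixed:
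\[
\partial_{Q_i}e_r=-G_r[i],\qquad\nabla_{\xi_i}e_r=-\int T(G_r)\nabla\chi_i=\mathcal T_i(G_r).
\]
By \eqref{EL}, $e_r=-\frac1{p'}\sum_iQ_iG_r[i]$. Since $\partial_{Q_i}(Q_ia_i)=p'a_i$, the function
\[
e_r+\frac{r^{-\nu}}{p'}\sum_iQ_ia_i=\frac1{p'}\sum_iQ_i\big(a_ir^{-\nu}-G_r[i]\big)
\]
has derivatives $a_ir^{-\nu}-G_r[i]$ and $\mathcal T_i(G_r)$. By \eqref{convr} it converges to $\mathcal W$ in $C^1_{\rm loc}$, with the stated derivatives in the limit. Finally, \eqref{gradPsi} follows from $\lambda_i\partial_{\lambda_i}Q_i=mQ_i$.
\end{proof}

\subsection{Poles near the boundary}

\begin{Lem}\label{lem:half}
Let $\Pi$ be an open half-space containing $0$, with outer normal $n$. Let $w\in C^1(\overline\Pi\setminus\{0\})$ be $p$-harmonic, with $w=0$ on $\partial\Pi$, $0\le w\le C|x|^{-\nu}$ and $w\not\equiv0$. Then $\mathcal T(w)$, computed around $0$, is a positive multiple of $n$.

Moreover, for small $d_0>0$, the degree of $\nabla\varphi_\Omega$ on $\{\xi\in\Omega:\dist(\xi,\partial\Omega)>d_0\}$ is the Euler characteristic of $\Omega$.
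\end{Lem}
\begin{proof}
By (F3) and scaling, $|\nabla w|\le C|x|^{-\nu-1}$ for large $|x|$. On $\partial\Pi$ we have $T(w)n=\frac1{p'}|\nabla w|^pn$. Integrating $\operatorname{div}T(w)=0$ gives $\mathcal T(w)=\frac n{p'}\int_{\partial\Pi}|\nabla w|^p$, and the integral is positive by Hopf's lemma.

Now let $k=1$, fix $Q$, and let $d=\dist(\xi,\partial\Omega)\to0$. By Proposition~\ref{prop:G} and (F3), a subsequence of $d^\nu G_{Q,\xi}(\xi+d\,\cdot)$ converges to such a function $w$, with $\mathcal Q(w)=Q$. By \eqref{scale} and Proposition~\ref{prop:W}, $\nabla\varphi_\Omega$ points strictly outward near $\partial\Omega$. The Poincar\'e--Hopf theorem completes the proof.
\end{proof}

\section{Projected reduction without linearization}\label{sec:4}

\subsection{The truncated and penalized problem}
In this section $s=s_\e$ and $\mathcal D\Subset\mathcal O_k$ is fixed. Choose $\rho>0$ such that the balls $B_{4\rho}(\xi_i)$ are disjoint and contained in $\Omega$ for all $\bt\in\overline{\mathcal D}$. Put $X=W_0^{1,p}(\Omega_s)$, $y_i=\xi_i/s$, $P_i=B_{2\rho/s}(y_i)$, and
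\[
V=V_\bt=\sum_i\chi\Big(\frac{s(\cdot-y_i)}\rho\Big)U_i,\qquad E_\bt=\Big\{v\in X:\int v\psi_{ij}=0\text{ for all }i,j\Big\}.
\]
Then $V\in E_\bt$ for small $\e$, and $\|V-\sum_iU_i\|\to0$ uniformly in $\bt$. We write $\mathcal B_\eta=\{v\in X:\|v-V\|<\eta\}$.

To gain compactness we truncate the nonlinearity. Let $M=1+\max_{\bt\in\overline{\mathcal D}}\max_i\|U_i\|_\infty$ and
\[
g(t)=h(\min\{t,M\}),\qquad F(t)=\int_0^tg,\qquad\sigma_i(v)=\frac{p^*}\Sigma\int_{P_i}F(v).
\]
The function $g$ is bounded and nondecreasing. For $z=(\beta,\bt)$ with $\beta\in[\frac34,\frac54]^k$, define
\[
J_z(v)=\frac1p\|v\|^p-\int F(v)+\frac\Sigma{2p^*}\sum_i(\sigma_i(v)-\beta_i)^2.
\]
The last term turns the amplitude of each bubble into a stable direction. We shall eventually choose $\beta$ so that this term vanishes. By \eqref{hbound}, the derivatives of $J_z$ and $\sigma_i$ are bounded on bounded sets, uniformly in $\e$ and $z$. Moreover $\sigma_i(V)\to1$, and $J_z(V)\to k\Sigma/N$ if $\beta=\mathbf 1:=(1,\dots,1)$.

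The critical points of $J_z$ on $E_\bt$ are the solutions of the projected problem
\begin{equation}\label{proj}
-\Delta_pv=\Big(1+\sum_i(\beta_i-\sigma_i(v))\mathbf 1_{P_i}\Big)g(v)+\sum_{i,j}c_{ij}\psi_{ij},\qquad v\in E_\bt.
\end{equation}
By \eqref{dual}, $c_{ij}=\langle J_z'(v),\zeta_{ij}\rangle$. We use this formula to define $c_{ij}(v,z)$ for every $v\in X$.

Write $J_z=\mathcal A_z-\Phi_z$, where
\[
\mathcal A_z(v)=\frac1p\|v\|^p+\frac\Sigma{2p^*}\sum_i(\sigma_i(v)^2+\beta_i^2),\qquad\Phi_z(v)=\int F(v)+\sum_i\beta_i\int_{P_i}F(v).
\]
Both functionals are convex, and $\mathcal A_z$ is strictly convex. For $v\in X$, let $K_zv$ be the unique minimizer on $E_\bt$ of $w\mapsto\mathcal A_z(w)-\langle\Phi_z'(v),w\rangle$. The fixed points of $K_z$ are exactly the solutions of \eqref{proj}.

\begin{Lem}\label{lem:K}
Fix a small $\e$. If $v_n\rightharpoonup v$ in $X$ and $z_n\to z$, then $K_{z_n}v_n\to K_zv$ strongly. If $v\in E_\bt$, then $J_z\le J_z(v)$ on the segment from $v$ to $K_zv$, and $J_z(K_zv)<J_z(v)$ unless $K_zv=v$.
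\end{Lem}
\begin{proof}
Since $g$ is bounded and continuous, $\Phi_{z_n}'(v_n)\to\Phi_z'(v)$ in $X^*$. The functions $K_{z_n}v_n$ are bounded, and their weak limit points lie in $E_\bt$. The projection $w\mapsto w-\sum_{i,j}(\int w\psi_{ij})\zeta_{ij}$ onto $E_\bt$ is continuous in $\bt$. Using the projection of $K_zv$ onto $E_{\bt_n}$ as a competitor, we find that $K_{z_n}v_n\rightharpoonup K_zv$ and that the minimum values converge. All terms other than $\frac1p\|w\|^p$ pass to the weak limit. So the norms converge, and the convergence is strong.

By convexity, $J_z(w)\le\mathcal A_z(w)-\Phi_z(v)-\langle\Phi_z'(v),w-v\rangle$. The right-hand side is strictly convex in $w$, equals $J_z(v)$ at $w=v$, and is minimized on $E_\bt$ at $K_zv$. This gives the second assertion.
\end{proof}

\subsection{A priori estimates}
Consider the function
\[
\Theta(\sigma)=\frac{\sigma^{p/p^*}}p-\frac\sigma{p^*}+\frac{(\sigma-1)^2}{2p^*},\qquad p^*\Theta'(\sigma)=\sigma^{-p/N}+\sigma-2.
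\]
It satisfies $\Theta(1)=1/N$, $\Theta'(1)=0$ and $p^*\Theta''(1)=1-p/N>0$. Fix a compact interval $\mathcal I\subset[\frac34,\frac54]$, with $1$ in its interior, on which $\Theta''>0$. Let $\bar\sigma$ be the inverse of $1+p^*\Theta'$ on $\mathcal I$. Then $\bar\sigma(1)=1$ and
\begin{equation}\label{sign}
\bar\sigma(\beta_i)-\beta_i=1-\bar\sigma(\beta_i)^{-p/N}\quad\text{has the sign of }\beta_i-1.
\end{equation}
We take $\eta\le\min\{1,\eta_0/2\}$ so small that $\sigma_i(v)\in\mathcal I$ on $\overline{\mathcal B_{2\eta}}$ for small $\e$. In the next two proofs $\eta$ is reduced further, independently of $\e$ and $z$.

\begin{Lem}\label{lem:fix}
Let $\e\to0$, let $z$ converge, and let $v\in\overline{\mathcal B_\eta}$ solve \eqref{proj}. Then eventually $0\le v\le M$. If $\beta_i^0=\lim\beta_i$, then
\[
c_{ij}\to0,\qquad\sigma_i(v)\to\bar\sigma(\beta_i^0),\qquad\Big\|v-\sum_i\bar\sigma(\beta_i^0)^{1/p^*}U_i\Big\|\to0.
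\]
\end{Lem}
\begin{proof}
It suffices to argue along subsequences. The right-hand side of \eqref{proj} is bounded independently of $\e$ and of $\eta\le1$. By (F3) on unit balls, $v$ is bounded in $C^{1,\alpha}(\overline{\Omega_s})$ in the same sense. Thus $v-V$ is uniformly Lipschitz and has $L^{p^*}$ norm at most $C\eta$. For small $\eta$ this gives $\|v-V\|_\infty\le1$, and so $v\le M$.

Fix $i$. We may assume that $c_{ij}\to c_j$, that $1+\beta_i-\sigma_i(v)\to\theta_i\in[\frac12,\frac32]$, and that $\lambda_i^mv(y_i+\lambda_i\,\cdot)\to w$ in $C^1_{\rm loc}$ and weakly in $D^{1,p}(\R^N)$. Then $\|w-U\|\le\eta$, $\int w\psi_j=0$, and
\[
-\Delta_pw=\theta_iw_+^{p^*-1}+\sum_jc_j\psi_j\qquad\text{in }\R^N.
\]
Choose radii $R\to\infty$ with $R\int_{\partial B_R}(|\nabla w|^p+|w|^{p^*})\to0$. By H\"older's inequality, $\mathcal P(w)$ and $\mathcal T(w)$ tend to zero along these radii. The critical term contributes only boundary integrals to \eqref{poh}, and these also tend to zero. Hence $\sum_jc_j\int\psi_jZ_lw=0$ for $0\le l\le N$, and $c_j=0$ by Lemma~\ref{lem:mom}(a). Testing with $w_-$ gives $w\ge0$. By (F2) and Lemma~\ref{lem:mom}(b),
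\[
w=\alpha_iU,\qquad\theta_i=\alpha_i^{p-p^*}.
\]
In particular, eventually $v>0$ on the supports of all $\psi_{ij}$. Testing \eqref{proj} with $v_-$ then gives $v\ge0$.

Next let $R$ be large and $\zeta=1-\sum_i\chi((\cdot-y_i)/R)$, so that $\|v\|_{L^{p^*}(\operatorname{supp}\zeta)}\le C\eta$. Test \eqref{proj} with $\zeta^pv$. By \eqref{hbound} and the inequalities of Young, H\"older and Sobolev,
\[
\|\zeta v\|^p\le C\sum_i\|v\|^p_{L^{p^*}(B_{2R}(y_i)\setminus B_R(y_i))}+C(\eta^{p^*-p}+\e)\|\zeta v\|^p.
\]
The last term is absorbed for small $\eta$, so $\lim_{R\to\infty}\limsup_{\e\to0}\|\zeta v\|=0$. With the local convergence, this yields $\|v-\sum_i\alpha_iU_i\|\to0$ and $\sigma_i(v)\to\sigma:=\alpha_i^{p^*}\in\mathcal I$. Finally $1+\beta_i^0-\sigma=\theta_i=\sigma^{-p/N}$, which says that $\sigma=\bar\sigma(\beta_i^0)$.
\end{proof}

\begin{Lem}\label{lem:well}
Let $\e\to0$, $\beta=\mathbf 1$, $\bt\in\overline{\mathcal D}$ and $v\in E_\bt\cap\overline{\mathcal B_\eta}$. If $\limsup J_z(v)\le k\Sigma/N$, then $\|v-V\|\to0$.
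\end{Lem}
\begin{proof}
By the pigeonhole principle there are radii $R\to\infty$, $R\le s^{-1/2}$, such that the integral of $|\nabla v|^p+|v|^{p^*}$ over $\bigcup_i\{R<|y-y_i|<4R\}$ tends to zero. The functions
\[
v^i=\chi\Big(\frac{\cdot-y_i}R\Big)v\quad(1\le i\le k),\qquad v^0=\Big(1-\sum_i\chi\Big(\frac{\cdot-y_i}{2R}\Big)\Big)v
\]
have essentially disjoint supports, and $\|v-\sum_{i=0}^kv^i\|\to0$. Moreover, $\|v^0\|$ and $\|v^i-U_i\|$ are at most $\eta+o(1)$. Put $\tau_i=\sigma_i(v^i)\in\mathcal I$. By \eqref{hbound},
\[
\int(v^i)_+^{p^*}\ge\Sigma\tau_i-o(1),\qquad\int F(v^0)+|\sigma_i(v)-\tau_i|\le C\|v^0\|^{p^*}+o(1).
\]
For small $\eta$ it follows that
\[
J_z(v)\ge\Sigma\sum_{i=1}^k\Theta(\tau_i)+\frac1p\sum_{i=1}^k\big(\|v^i\|^p-\Sigma\tau_i^{p/p^*}\big)+\frac1{2p}\|v^0\|^p-o(1).
\]
Each term of the second sum is at least $-o(1)$ by (F1), and $\Theta>1/N$ on $\mathcal I\setminus\{1\}$. Hence $\tau_i\to1$, $\|v^i\|^p\to\Sigma$ and $\|v^0\|\to0$. By (F1), $v^i$ is at distance $o(1)$ from a bubble. Since $\int v^i\psi_{ij}=0$, Lemma~\ref{lem:mom}(b) gives $\|v^i-U_i\|\to0$.
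\end{proof}

\subsection{The degree of the projected problem}
The number $\eta$ is now fixed. Choose $\delta\in(0,\frac14)$ so small that $\bar\sigma$ is defined on $[1-\delta,1+\delta]$ and $k\|U\|\,|\bar\sigma^{1/p^*}-1|\le\eta/2$ there. Put $\mathcal Z=(1-\delta,1+\delta)^k\times\mathcal D$.

\begin{Prop}\label{prop:deg}
For small $\e$ and every $z\in\overline{\mathcal Z}$, the map $K_z$ has no fixed point on $\partial\mathcal B_\eta$, and
\[
\deg(\mathrm{Id}-K_z,\mathcal B_\eta,0)=1.
\]
\end{Prop}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:fix} and the choice of $\delta$. By homotopy we may take $\beta=\mathbf 1$. Since $K=K_z$ takes values in $E_\bt$, the degree can be computed in $E_\bt$, and all sets below are taken in this space. Write $J=J_z-k\Sigma/N$.

We choose three constants, independent of $\bt$ and of small $\e$. By Lemma~\ref{lem:well}, there is $\gamma>0$ with $J>\gamma$ on $\partial\mathcal B_\eta$. Since $J(V)\to0$ and $J$ is uniformly Lipschitz on $\mathcal B_\eta$, there is $\eta'\in(0,\eta)$ with $J<\gamma$ on $\mathcal B_{\eta'}$. By Lemma~\ref{lem:well} again, there is $\gamma'\in(0,\gamma)$ with $\{J\le\gamma'\}\cap\overline{\mathcal B_\eta}\subset\mathcal B_{\eta'}$. For small $\e$, Lemma~\ref{lem:fix} shows that every fixed point in $\overline{\mathcal B_\eta}$ satisfies $J<\gamma'$.

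Let $O=\{J<\gamma\}\cap\mathcal B_\eta$ and $Y=\{J\le\gamma\}\cap\overline{\mathcal B_\eta}$. The set $Y$ is weakly compact, because $J$ is weakly lower semicontinuous. By Lemma~\ref{lem:K}, the segment from $v\in Y$ to $Kv$ cannot meet $\partial\mathcal B_\eta$, and $K(Y)$ is a compact subset of $O$. The continuous function $J-J\circ K$ is bounded below by a positive constant on the compact set $K(Y)\cap\{J\ge\gamma'\}$. Hence some iterate $K^n$ maps $O$ into the convex set $\mathcal B_{\eta'}\subset O$.

It follows that $K$ acts nilpotently on the reduced rational homology of $O$, so its generalized Lefschetz number is $1$. For a compact self-map of an open subset of a Banach space, the Leray--Schauder index equals this number \cite{Gr}. All fixed points in $\mathcal B_\eta$ lie in $O$, and excision finishes the proof.
\end{proof}

\section{The reduced equations}\label{sec:5}

We now study solutions of the projected problem for which the penalty vanishes. More generally, we consider sequences $v\in W_0^{1,p}(\Omega_s)$ such that
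\begin{equation}\label{seq}
-\Delta_pv=h(v)+\sum_{i,j}c_{ij}\psi_{ij},\qquad0\le v\le C,\qquad c_{ij}\to0,\qquad\Big\|v-\sum_iU_i\Big\|\to0.
\end{equation}
The first lemma does not require $s=s_\e$, and it allows the points $sy_i$ to approach $\partial\Omega$.

\begin{Lem}\label{lem:flux}
Assume \eqref{regime} and \eqref{seq}. Suppose that the $\lambda_i$ converge in $(0,\infty)$, and that the distances of the points $y_i\in\Omega_s$ from each other and from $\partial\Omega_s$ tend to infinity. Then
\begin{equation}\label{decay}
v(y)\le C\sum_i(1+|y-y_i|)^{-\nu}.
\end{equation}
Let $R\to\infty$ be such that the balls $B_{2R}(y_i)$ are disjoint and contained in $\Omega_s$. Then, on $\partial B_R(y_i)$,
\begin{align}
\mathcal Q_i(v)&=A_1\lambda_i^m+o(1),\label{Qv}\\
\mathcal P_i(v)&=\e s^\kappa\big(A_2\lambda_i^\kappa+o(1)\big)-\sum_jc_{ij}\int\psi_{ij}Z_{i0}v+o(R^{-\nu}),\label{Pv}\\
\mathcal T_i(v)&=-\sum_jc_{ij}\int\psi_{ij}\nabla v+o(R^{-\nu-1}).\label{Tv}
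\end{align}
\end{Lem}
\begin{proof}
Let $\mathsf M=\int_{\Omega_s}|\Delta_pv|$. Testing with $\min\{v,t\}$ shows that Lemma~\ref{lem:weak} applies. In particular $s^p\int v^{p-1}\le C\mathsf M$. With $\mathcal E=\Omega_s\setminus\bigcup_iB_{R_0}(y_i)$, that lemma and \eqref{hbound} give, for every $\tau>0$,
\[
\mathsf M\le C(R_0)+\mathsf M\Big(\frac2\tau\int_{\mathcal E}v^{p^*}+C\tau^{p^*/p-1}+C\e\Big).
\]
Choose $\tau$ small and then $R_0$ large. By \eqref{seq} the bracket is eventually below $\frac12$, so $\mathsf M\le C$.

Let $y\in\Omega_s$ and $d=\min_i|y-y_i|$, and note that $sd\le\operatorname{diam}\Omega$. If $d$ exceeds a large constant, Lemma~\ref{lem:loc} applies to the zero extension of $v$ in $B_{d/2}(y)$. Together with Lemma~\ref{lem:weak} it gives $v(y)^{p-1}\le Cd^{p-N}$. Since $v$ is bounded, \eqref{decay} follows.

By (F3), $v(y_i+\cdot)-U_{\lambda_i,0}\to0$ locally uniformly. Recall that $\nu(p^*-1)>N$, $\nu q>N$, and $\e s^p\int v^{p-1}\to0$. Thus \eqref{hbound}, \eqref{decay} and dominated convergence give
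\[
\int_{B_R(y_i)}h(v)=A_1\lambda_i^m+o(1),\qquad\int_{B_R(y_i)}b_\e(v)=A_2\lambda_i^\kappa+o(1).
\]
The first relation proves \eqref{Qv}. By \eqref{defect} and integration by parts,
\begin{gather*}
\int_{B_R(y_i)}h(v)Z_{i0}v=-\e s^\kappa\int_{B_R(y_i)}b_\e(v)+R\int_{\partial B_R(y_i)}\widehat h(v),\\
\int_{B_R(y_i)}h(v)\nabla v=\int_{\partial B_R(y_i)}\widehat h(v)\,n.
\end{gather*}
By \eqref{hbound} and \eqref{decay},
\[
R\int_{\partial B_R(y_i)}\widehat h(v)\le CR^{-\nu}\big(R^{-p'}+\e(sR)^p\big)=o(R^{-\nu}).
\]
Now \eqref{Pv} and \eqref{Tv} follow from \eqref{poh}.
\end{proof}

We record a consequence. Let $w(x)=R^\nu v(y_0+Rx)$, where $R\to\infty$ and $sR\le C$. Away from the rescaled centers $x_i$,
\begin{equation}\label{outer}
0\le w\le C\sum_i|x-x_i|^{-\nu},\qquad0\le-\Delta_pw\le CR^{-p'}w^{p^*-1}+C\e w^{p-1}.
\end{equation}
Suppose that $(\lambda_i,sy_i)_i\to\bt\in\mathcal O_k$, and take $R=1/s$ and $y_0=0$. By \eqref{outer}, (F3), \eqref{scale} and \eqref{Qv}, every subsequence of $w$ has a limit point that solves \eqref{ext} with $Q=Q(\lambda)$. Uniqueness for the exterior problem gives
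\begin{equation}\label{toG}
s^{-\nu}v(\cdot/s)\to G_{Q(\lambda),\xi}\qquad\text{in }C^1_{\rm loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_k\}).
\end{equation}

For $s=s_\e$, define $\mathcal M=(\mathcal M_i^0,\mathcal M_i')_{i=1}^k\in\R^{k(N+1)}$ by
\[
\mathcal M_i^0=-\frac{s^{-\nu}}{\lambda_i}\sum_jc_{ij}\int\psi_{ij}Z_{i0}v,\qquad\mathcal M_i'=-s^{-\nu-1}\sum_jc_{ij}\int\psi_{ij}\nabla v.
\]

\begin{Lem}\label{lem:M}
If $s=s_\e$, \eqref{seq} holds and $(\lambda_i,sy_i)_i\to\bt\in\mathcal O_k$, then $\mathcal M\to\nabla\Psi_k(\bt)$.
\end{Lem}
\begin{proof}
Use \eqref{Pv} and \eqref{Tv} with $R=\rho/s$ for a small fixed $\rho$, noting that $\e s^\kappa=s^\nu$. By \eqref{scale} and \eqref{toG}, $s^{-\nu}\mathcal P_i(v)\to\mathcal P_i(G)$ and $s^{-\nu-1}\mathcal T_i(v)\to\mathcal T_i(G)$. The claim is then \eqref{gradPsi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For $\phi\in X$ and $z=(\beta,\bt)\in\overline{\mathcal Z}$, put $v=V_\bt+\phi$ and
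\[
\mathcal H(\phi,z)=\big(v-K_zv,\ (\sigma_i(v)-\beta_i)_i,\ \mathcal M(v,z)\big).
\]
For fixed $\e$, Lemma~\ref{lem:K} shows that $\mathcal H$ is a compact perturbation of the identity on the closure of $\mathcal U=\{\|\phi\|<\eta\}\times\mathcal Z$. We compute its degree for small $\e$. The first component is unchanged in the next two homotopies. By Proposition~\ref{prop:deg}, they have no zeros with $\|\phi\|=\eta$.

First deform the last component linearly to $\nabla\Psi_k(\bt)$. Consider zeros of this homotopy along a sequence $\e\to0$, with $z$ convergent. They solve \eqref{proj} and satisfy $\sigma_i(v)=\beta_i$. Lemma~\ref{lem:fix} and \eqref{sign} force $\beta\to\mathbf 1$ and give \eqref{seq}. By Lemma~\ref{lem:M}, $\nabla\Psi_k(\bt)\to0$. Hence there are no zeros on $\partial\mathcal U$ for small $\e$.

Next deform the middle component linearly to $\beta-\mathbf 1$. At a solution of \eqref{proj} with $\beta_i=1\pm\delta$, the numbers $\sigma_i(v)-\beta_i$ and $\beta_i-1$ have the same sign for small $\e$, by Lemma~\ref{lem:fix} and \eqref{sign}. Since also $\nabla\Psi_k\ne0$ on $\partial\mathcal D$, this homotopy is admissible.

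The finite-dimensional part is now $(\beta-\mathbf 1,\nabla\Psi_k(\bt))$, which depends only on $z$. Replace it by a nearby smooth map with nondegenerate zeros $z_1,\dots,z_l$. After excision to small neighborhoods of these points, we may freeze $z=z_j$ in the first component. The product formula and Proposition~\ref{prop:deg} give
\[
\deg(\mathcal H,\mathcal U,0)=\deg(\nabla\Psi_k,\mathcal D,0)\ne0.
\]

So $\mathcal H$ has a zero for each small $\e$. The analysis of the first homotopy shows that these zeros satisfy \eqref{seq} and $\nabla\Psi_k(\bt_\e)\to0$. By \eqref{dual}, the matrices $(\int\psi_{ij}Z_{il}v)_{j,l}$ tend to the identity. Thus $\mathcal M=0$ implies that all $c_{ij}$ vanish. By the strong maximum principle $v>0$, and $u_\e=s^{-m}v(\cdot/s)$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $k=1$ we have $a_1=C_*\lambda^{\nu/p}$ and $\mathcal W(Q(\lambda),\xi)=\frac1{p'}A_1C_*\lambda^\nu\varphi_\Omega(\xi)$. Thus $\nabla_\xi\Psi_1$ is a positive multiple of $\nabla\varphi_\Omega$, and $\partial_\lambda\Psi_1$ has the sign of $\lambda-\lambda_*(\xi)$. Let $D\Subset\Omega$ be open with $\nabla\varphi_\Omega\neq0$ on $\partial D$, and let $\Lambda\Subset(0,\infty)$ be an open interval containing $\lambda_*(\overline D)$. A linear homotopy to $(\lambda-\lambda_0,\nabla\varphi_\Omega)$, with $\lambda_0\in\Lambda$, gives
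\begin{equation}\label{degone}
\deg(\nabla\Psi_1,\Lambda\times D,0)=\deg(\nabla\varphi_\Omega,D,0).
\end{equation}
The local degree condition provides sets $\Lambda_n\times D_n$ of nonzero degree that shrink to $(\lambda_*(\bar\xi),\bar\xi)$. By Theorem~\ref{thm:multi} there are $\e_n\downarrow0$ such that, for $\e\le\e_n$, some solution has parameters in $\Lambda_n\times D_n$ and error at most $1/n$ in \eqref{multi}. We take this solution for $\e_{n+1}<\e\le\e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
(a) Rescale with $s=s_\e$. By \eqref{multi}, the $L^{p^*}$ norm of $v$ is eventually small on all balls of a small fixed radius. Lemma~\ref{lem:loc} gives $v\le C$, so \eqref{seq} holds with $c_{ij}=0$. The conclusions are Lemma~\ref{lem:M}, \eqref{decay} and \eqref{toG}.

(b) Testing \eqref{eq0} with $u_\e$ gives $\|u_\e\|^p\le(1+\e)\int u_\e^{p^*}+C\e$. By (F1), $\|u_\e-U_{s,\xi}\|\to0$ for suitable $s>0$ and $\xi\in\R^N$. The integral of $U_{s,\xi}^{p^*}$ over $\R^N\setminus\Omega$ then tends to zero. Since $\Omega$ is smooth and bounded, this forces $\xi\in\Omega$ and $d/s\to\infty$, where $d=\dist(\xi,\partial\Omega)$.

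Rescale with this $s$, so that $\lambda_1=1$ and $y_1=\xi/s$. In case (II), passing to the limit in the weak form of $-\Delta_pv=s^{m\e}v^{p^*-1-\e}$ gives $s^\e\to1$. Thus \eqref{regime} holds. As in (a), so does \eqref{seq} with $c_{1j}=0$.

Suppose that $d\to0$ along a subsequence, and set $R=d/(2s)$. By \eqref{outer} and (F3), a further subsequence of $R^\nu v(y_1+R\,\cdot)$ converges to a function $w$ on a half-space, as in Lemma~\ref{lem:half}. By \eqref{scale}, \eqref{Qv} and \eqref{Tv}, we have $\mathcal Q(w)=A_1$ and $\mathcal T(w)=0$. This contradicts that lemma.

We may therefore assume that $\xi\to\bar\xi\in\Omega$. Then \eqref{toG} holds with $G=G_{A_1,\bar\xi}$. From \eqref{Tv} we get $\mathcal T_1(G)=0$, that is, $\nabla\varphi_\Omega(\bar\xi)=0$. From \eqref{Pv} we get
\[
\e s^{\kappa-\nu}(A_2+o(1))\to\mathcal P_1(G)=mA_1C_*\varphi_\Omega(\bar\xi).
\]
Hence $s/s_\e\to\lambda_*(\bar\xi)$. Finally, local uniform convergence and \eqref{decay} give $s^m\|u_\e\|_\infty=\|v\|_\infty\to C_*$.
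\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Select $k$ of the balls and place one pole in each. Let $G^j$ solve \eqref{ext} in $\Omega^j$, with parameters converging to such a configuration. The bound $G^j\le C\sum_i\Gamma_i$ is independent of $j$. The zero extensions are $p$-subharmonic away from the poles, so Caccioppoli's inequality bounds them in $W^{1,p}_{\rm loc}$ there. Any limit vanishes a.e.\ outside $\Omega^0$, and hence has zero trace on $\partial\Omega^0$. By (F3) and uniqueness, $G^j$ converges in each selected ball, locally in $C^1$ away from the pole, to the one-pole solution for that ball.

By \eqref{gradPsi}, the field $\nabla\Psi_k$ of $\Omega^j$ therefore converges locally uniformly to the Cartesian product of the fields $\nabla\Psi_1$ of the selected balls. By Lemma~\ref{lem:half} and \eqref{degone}, each factor has degree one on a set $\Lambda_i\times D_i$, where $D_i$ is a smaller concentric ball. For large $j$, Theorem~\ref{thm:multi} gives $2^L-1$ solutions with the stated bubbles.

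Since $\Omega^j$ has Euler characteristic one, the degree of $\nabla\varphi_{\Omega^j}$ on
\[
\{\xi\in\Omega^j:\dist(\xi,\partial\Omega^j)>d_0\}\setminus\bigcup_{i=1}^L\overline{D_i}
\]
is $1-L\ne0$ for small $d_0$. By \eqref{degone} and Theorem~\ref{thm:multi}, there is one more solution, which concentrates outside $\bigcup_i\overline{D_i}$.
\end{proof}

\appendix
\section{Auxiliary estimates}\label{app}

\begin{Lem}\label{lem:weak}
Let $0\le v\in D^{1,p}(\R^N)$ satisfy $\|\min\{v,t\}\|^p\le\mathsf Mt$ for all $t>0$. There is $C=C(N,p)$ such that, for every measurable set $\mathcal E$ and every $\tau>0$,
\[
\int_{\mathcal E}v^{p-1}\le C\mathsf M|\mathcal E|^{p/N},\qquad\int_{\mathcal E}v^{p^*-1}\le\mathsf M\Big(\frac1\tau\int_{\mathcal E}v^{p^*}+C\tau^{p^*/p-1}\Big).
\]
\end{Lem}
\begin{proof}
Sobolev's inequality gives $|\{v>t\}|\le C(\mathsf Mt^{1-p})^{p^*/p}$. So $v^{p-1}$ has norm at most $C\mathsf M$ in weak $L^{N/(N-p)}$, which implies the first estimate. The same bound gives
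\[
\int_{\{v\le t\}}v^{p^*-1}\le C\mathsf M^{p^*/p}t^{p^*/p-1}.
\]
On $\{v>t\}$ we use $v^{p^*-1}\le v^{p^*}/t$. The choice $t=\tau/\mathsf M$ yields the second estimate.
\end{proof}

\begin{Lem}\label{lem:loc}
There is $\eta_*=\eta_*(N,p)>0$ with the following property. Let $0\le v\in W^{1,p}(B_{2R})\cap L^\infty(B_{2R})$ satisfy
\[
-\Delta_pv\le2v^{p^*-1}+C_0R^{-p}v^{p-1},\qquad\|v\|_{L^{p^*}(B_{2R})}\le\eta_*.
\]
Then
\[
\sup_{B_{R/2}}v^{p-1}\le C(N,p,C_0)\,R^{-N}\int_{B_R}v^{p-1}.
\]
For nonnegative $p$-subharmonic $v$, the estimate holds without the smallness assumption.
\end{Lem}
\begin{proof}
Replacing $v$ by $R^mv(R\,\cdot)$, we may take $R=1$. Testing with $\chi^pv^{p^*-p+1}$ gives
\[
\|\chi v^{p^*/p}\|^p\le C(N,p)\int v^{p^*-p}(\chi v^{p^*/p})^p+C\int_{B_2}v^{p^*}.
\]
For small $\eta_*$, the first term on the right is absorbed by the inequalities of H\"older and Sobolev. Hence $v$ is bounded in $L^{(p^*)^2/p}(B_1)$. Thus $-\Delta_pv\le bv^{p-1}$, where $b=2v^{p^*-p}+C_0$ is bounded in $L^r(B_1)$ for some $r>N/p$. In the $p$-subharmonic case this holds with $b=0$. The local boundedness theorem for subsolutions \cite{Ser} bounds the supremum of $v$ by its $L^p$ norm on a larger ball. The usual interpolation and iteration over radii lowers the exponent from $p$ to $p-1$.
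\end{proof}

\end{document}
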